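\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\np}{\mathsf{np}}
\newcommand{\rp}{\mathsf{rp}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\may}{\mathrm{may}}
\newcommand{\must}{\mathrm{must}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fail}{\mathbf{0}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\two}{\mathsf{two}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\DeclareMathOperator*{\ext}{ext}

\title{On Probabilistic Bisimilarity\\ and Testing without Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
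\maketitle

\begin{abstract}
Bisimilarity of reactive probabilistic processes is classically characterized by tests that can copy the process under test. In 2014, Bernardo, Sangiorgi and Vignudelli conjectured that copying is unnecessary if tests have both nondeterministic and probabilistic choice, and that may and must testing coincide on these processes. We settle both conjectures. With both forms of choice, may testing and must testing each coincide with bisimilarity. With reactive probabilistic tests, both coincide with a coarser coinductive equivalence, decidable in polynomial time. With purely nondeterministic tests they are incomparable, and both are undecidable on finite systems.
\end{abstract}

\section{Introduction}
Two processes can be declared equivalent because they match each other step by step, or because no experiment tells them apart. The first view leads to bisimilarity, the second to may and must testing~\cite{DH84}. For nondeterministic processes the two are far apart, and closing the gap takes powerful experiments, which can, among other things, duplicate a running process~\cite{Abr87}.

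For \emph{reactive probabilistic} processes, in which each enabled action leads to a single distribution over states, the gap is smaller. Larsen and Skou~\cite{LS91} characterized bisimilarity by finite tests, and van Breugel, Mislove, Ouaknine and Worrell~\cite{BMOW05} showed that success, action prefixing and copying are enough (see also~\cite{DF17}). Copying remains essential in these results, and it is something an ordinary process, running in parallel with the one under test, cannot do.

Bernardo, Sangiorgi and Vignudelli~\cite{BSV14} asked how much such ordinary observers can see. They considered three classes of tests: reactive probabilistic ($\rp$), purely nondeterministic ($\nd$), and nondeterministic and probabilistic ($\np$). They proved that the first two induce incomparable equivalences and that the third is strictly more discriminating than both. They then conjectured that
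\begin{enumerate}
\item[(i)] may and must testing coincide on reactive probabilistic processes;
\item[(ii)] $\np$-testing equivalence is probabilistic bisimilarity.
\end{enumerate}
The closest later work is by Bernardo and Miculan~\cite{BM16}, who characterized bisimilarity by a modal logic with disjunction but neither conjunction nor negation, and proposed it as a route to~(ii). Their formulas contain probability thresholds, for which tests have no primitive, and the conjecture was left open.

In this paper we prove (ii), and we answer (i) for each of the three classes:
\begin{center}
\begin{tabular}{llll}
\hline
Tests & May versus must & Characterization & On finite systems\\
\hline
$\np$ & equal & bisimilarity (Thm.~\ref{th:np}) & witnesses in polynomial time (Thm.~\ref{th:small})\\
$\rp$ & equal & pooling bisimilarity (Thm.~\ref{th:rp}) & decidable in polynomial time (Thm.~\ref{th:rpalg})\\
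$\nd$ & incomparable (Thm.~\ref{th:inc}) & & undecidable (Thm.~\ref{th:und})\\
\hline
\end{tabular}
\end{center}
The two characterizations need no finiteness assumption on states, actions or supports, and the tests use neither silent moves nor fresh actions. The last line may come as a surprise: removing probabilistic choice from the observers turns a tractable equivalence into an undecidable one.

On the technical side, we take from~\cite{BMOW05} the idea that copying computes \emph{products} of success probabilities, and that the expectations of all such products determine a distribution. Our main lemma shows that these expectations are already determined by tests that only \emph{choose}. Its proof uses two classical devices: differentiating an expected maximum to recover a distribution, as is done with option prices~\cite{BL78}, and recovering a joint distribution from linear projections~\cite{CW36}. The difficulty specific to testing is that a test cannot stop and collect a fixed reward. Each of its alternatives must be an action, which the process may refuse.

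\section{Three Motivating Examples}\label{sec:ex}
We anticipate the notation of Section~\ref{sec:def}. The test $\omega$ succeeds and the test $\fail$ fails. A sum of prefixed tests is resolved in the best possible way in may testing, and in the worst possible way in must testing. Let $\nil$ be a state without transitions, and consider four more states:
\[
\one\tr{u}\nil;\qquad
\two\tr{u}\nil,\ \two\tr{v}\nil;\qquad
\lft\tr{u}\one,\ \lft\tr{v}\nil;\qquad
\rgt\tr{u}\nil,\ \rgt\tr{v}\one.
\]
We will use the following distributions, where $\lambda\in[0,1]$:
\[
\Phi_\lambda=\lambda\,\one+(1-\lambda)\,\nil;\qquad
\Psi^1_\lambda=\lambda\,\one+(1-\lambda)\,\two;\qquad
\Psi^2_\lambda=\tfrac\lambda2\,\lft+\tfrac\lambda2\,\rgt+(1-\lambda)\,\two.
\]

For the first example, let
\[
e_\lambda\tr{a}\Phi_\lambda;\qquad p_0\tr{c}\tfrac12e_{1/4}+\tfrac12e_{3/4};\qquad q_0\tr{c}e_{1/2}.
\]
An observer who performs $c$, makes two copies, and tries $a$ followed by $u$ on both succeeds with probability $\frac5{16}$ on $p_0$ and $\frac14$ on $q_0$. A choice can do the job of the copy. The test
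\[
c.\bigl(a.u.\omega+a.(\tfrac12\omega+\tfrac12\fail)\bigr)
\]
replaces $\lambda^2$ with $\max(\lambda,\frac12)$, and its may outcomes are $\frac58$ and $\frac12$. This test offers $a$ twice. We will see that no reactive test separates $p_0$ from $q_0$.

The other two examples share a pattern. Given a distribution $\Phi$, a family $\Psi\in\{\Psi^1,\Psi^2\}$ and an interval $[\alpha,\beta]\subseteq[0,1]$, the \emph{pair built from} $(\Phi,\Psi,[\alpha,\beta])$ consists of the states $p,q$ given by
\[
k_\lambda\tr{a}\Phi,\quad k_\lambda\tr{b}\Psi_\lambda;\qquad
p\tr{c}\tfrac12k_\alpha+\tfrac12k_\beta;\qquad q\tr{c}k_{(\alpha+\beta)/2}.
\]
Let $p_1,q_1$ be built from $(\Phi_{3/8},\Psi^1,[\frac14,\frac12])$. The test $c.(a.u.\omega+b.(u.\omega+v.\fail))$ has \emph{must} outcomes $\frac5{16}$ and $\frac38$ on them. Let $p_2,q_2$ be built from $(\Phi_{1/8},\Psi^2,[0,\frac14])$. The test $c.(a.u.\omega+b.(u.u.\omega+v.u.\omega))$ has \emph{may} outcomes $\frac3{16}$ and $\frac18$ on them. Neither test uses probabilities. Section~\ref{sec:nd} shows that, for tests of this kind, each pair is indistinguishable in the opposite mode.

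\section{Processes and Their Tests}\label{sec:def}
This section fixes the setting, which is the standard one of finite tests, fully synchronous interaction and extremal success probabilities~\cite{YL92,BDL14,BSV14}.

\subsection{Processes and Bisimilarity}
All distributions are discrete and have total mass $1$. We identify an element with the Dirac distribution on it. For an absolutely summable $\mu:S\to\mathbb R$, written $\mu\in\ell^1(S)$, and a bounded $f:S\to\mathbb R$, we put $\mu(f)=\sum_s\mu(s)f(s)$. For $C\subseteq S$ we put $\mu(C)=\mu(\ind_C)$.

\begin{definition}
A \emph{reactive system} consists of a set $S$ of states, a set $A$ of actions and, for each $s\in S$, a set $I(s)\subseteq A$ of \emph{enabled} actions together with a distribution $\Delta_{s,a}$ on $S$ for each $a\in I(s)$. We write $s\tr{a}\Delta_{s,a}$. A state $s$ is \emph{deadlocked} if $I(s)=\emptyset$.
\end{definition}

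In algorithmic statements, a \emph{finite} system has finitely many states and actions, and rational probabilities written in binary.

\begin{definition}[\cite{LS91}]
An equivalence relation $R$ on $S$ is a \emph{bisimulation} if $s\mathrel{R}t$ implies that $I(s)=I(t)$ and that $\Delta_{s,a}(C)=\Delta_{t,a}(C)$ for every $a\in I(s)$ and every class $C$ of $R$. Two states are \emph{bisimilar} if some bisimulation relates them.
\end{definition}

For bounded $f:S\to\mathbb R$, let $(\dia af)(s)$ be $\Delta_{s,a}(f)$ if $a\in I(s)$, and $0$ otherwise. For finite $B\subseteq A$, let $S_B=\{s\mid B\subseteq I(s)\}$.

\subsection{Tests and Outcomes}
\begin{definition}
\emph{Tests} are generated by the grammar
\[
T::=\omega\ \Big|\ \sum_{i=1}^n a_i.\Theta_i,
\]
where $n\geq0$, $a_i\in A$, and each $\Theta_i$ is a finitely supported distribution on tests. The empty sum is $\fail$. The class of all tests is $\np$. A test is in $\rp$ if in each of its sums the actions are pairwise distinct. It is in $\nd$ if all its distributions are Dirac.
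\end{definition}

A process and a test move together on equal actions, and a scheduler picks one of the available joint moves as long as there is one. Since tests are finite, the largest and smallest probabilities of reaching $\omega$ are given by backward induction, which we take as the definition.

\begin{definition}
Fix a \emph{mode}, may or must. The \emph{outcome} $V_T:S\to[0,1]$ of a test is defined as follows, where $V_\Theta=\sum_T\Theta(T)V_T$. First, $V_\omega=1$. For $T=\sum_ia_i.\Theta_i$, we have $V_T(s)=0$ if no $a_i$ is in $I(s)$, and otherwise
\[
V_T(s)=\max_{i\,:\,a_i\in I(s)}(\dia{a_i}V_{\Theta_i})(s)\quad\text{(may)},\qquad
V_T(s)=\min_{i\,:\,a_i\in I(s)}(\dia{a_i}V_{\Theta_i})(s)\quad\text{(must)}.
\]
\end{definition}

\subsection{Testing Equivalences}
\begin{definition}
Let $X\in\{\np,\rp,\nd\}$ and let $m$ be a mode. For distributions $\Delta,\Delta'$ on $S$, and in particular for states, $\Delta\approx^m_X\Delta'$ means that $\Delta(V_T)=\Delta'(V_T)$ in mode $m$ for every $T\in X$. The intersection of $\approx_X^\may$ and $\approx_X^\must$ is \emph{$X$-testing equivalence}.
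\end{definition}

\begin{proposition}[Soundness]\label{pr:sound}
Bisimilar states have the same outcome for every test, in both modes.
\end{proposition}
\begin{proof}
Let $R$ be a bisimulation. If $f$ is constant on the classes of $R$, so is $\dia af$. Since $I(\cdot)$ is also constant on these classes, so is $V_T$, by induction on $T$.
\end{proof}

\section{From Choices to Copies}\label{sec:key}
Throughout this section we fix a mode and a class $X\in\{\np,\rp\}$, and write $\approx$ for the resulting equivalence.

\subsection{Observables and Null Vectors}
Let $\CC$ be the convex hull of $\{V_T\mid T\in X\}$, that is, the set of all $V_\Theta$ with $\Theta$ supported in $X$. It contains the constants $0$ and $1$. An \emph{observable} is a function $\dia af$ with $a\in A$ and $f\in\CC$.

\begin{lemma}\label{le:step}
For states $s,t$, the following are equivalent:
\begin{enumerate}
\item $s\approx t$;
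\item every observable has the same value at $s$ and $t$;
\item $I(s)=I(t)$, and $\Delta_{s,a}\approx\Delta_{t,a}$ for every $a\in I(s)$.
\end{enumerate}
In particular, the deadlocked states, if any, form a single class of $\approx$.
\end{lemma}
\begin{proof}
The observable $\dia aV_\Theta$ is the outcome of $a.\Theta$, so 1 implies 2. The observable $\dia a1$ tells whether $a$ is enabled, and the observables $\dia aV_T$ give the outcomes of $\Delta_{s,a}$, so 2 implies 3. Finally, 3 implies 1 by the definition of outcomes.
\end{proof}

Call $\mu\in\ell^1(S)$ \emph{null} if $\mu(V_T)=0$ for every $T\in X$. Thus $\Delta\approx\Delta'$ iff $\Delta-\Delta'$ is null. Taking $T=\omega$ shows that every null vector satisfies $\mu(S)=0$.

Our first task is to discard the states that refuse some of the actions a test offers. Let $\ext$ stand for $\min$ in the may mode and for $\max$ in the must mode. (This is the opposite of the operation in the definition of outcomes.)

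\begin{lemma}\label{le:ie}
Let $\mu$ be null, let $n\geq1$, and let $f_1,\dots,f_n\in\CC$. Let $a_1,\dots,a_n$ be actions, pairwise distinct if $X=\rp$, and put $B=\{a_1,\dots,a_n\}$. Then
\[
\mu\Bigl(\ind_{S_B}\cdot\ext_{1\leq i\leq n}\dia{a_i}f_i\Bigr)=0.
\]
\end{lemma}
\begin{proof}
Write $f_i=V_{\Theta_i}$. For $J\subseteq\{1,\dots,n\}$, the test $T_J=\sum_{i\in J}a_i.\Theta_i$ belongs to $X$, and $V_{T_\emptyset}=0$. It suffices to prove that
\[
\sum_{J}(-1)^{|J|+1}V_{T_J}=\ind_{S_B}\cdot\ext_i\dia{a_i}f_i .
\]
If $s$ does not enable some $a_i$, then $V_{T_J}(s)=V_{T_{J\cup\{i\}}}(s)$ for all $J\not\ni i$, and the terms on the left cancel in pairs. If $s\in S_B$, the equation at $s$ is the inclusion--exclusion identity $\min_iz_i=\sum_{J\neq\emptyset}(-1)^{|J|+1}\max_{i\in J}z_i$, or its dual.
\end{proof}

\subsection{Extrema Determine Moments}
The next lemma does not mention processes. Its hypothesis $n\geq2$ accounts for the whole difference between $\np$ and $\rp$.

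\begin{lemma}\label{le:mom}
Let $\nu\in\ell^1(Y)$ for a set $Y$, let $n\geq2$, and let $x_1,\dots,x_n:Y\to[0,1]$. Suppose that
\begin{equation}\label{eq:ext}
\nu\Bigl(\ext_i(\lambda_ix_i+\kappa_i)\Bigr)=0
\end{equation}
whenever $\lambda_i,\kappa_i\geq0$ and $\lambda_i+\kappa_i\leq1$ for all $i$. Then $\nu(x_1^{k_1}\cdots x_n^{k_n})=0$ for all integers $k_1,\dots,k_n\geq0$.
\end{lemma}
\begin{proof}
Taking all $\lambda_i=0$ and all $\kappa_i=1$ gives $\nu(Y)=0$. By scaling, \eqref{eq:ext} holds for all $\lambda_i,\kappa_i\geq0$. Adding the same constant to every $\kappa_i$ does not change the left side, because $\nu(Y)=0$. Hence \eqref{eq:ext} holds for all $\lambda_i\geq0$ and all real $\kappa_i$.

We may assume that $\ext=\min$. Indeed,
$\max_i(\lambda_ix_i+\kappa_i)=-\min_i(\lambda_i(1-x_i)-\lambda_i-\kappa_i)$,
and the polynomials in the $1-x_i$ are the polynomials in the $x_i$.

Fix $\lambda_1,\dots,\lambda_n\geq0$ and put $y_i=\lambda_ix_i-\lambda_1x_1$ for $i\geq2$. Given reals $\kappa_2,\dots,\kappa_n$, let $h=\min_{i\geq2}(\lambda_ix_i+\kappa_i)$. By \eqref{eq:ext}, for each $\varepsilon>0$ the function
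\[
\frac{\min(\lambda_1x_1,h)-\min(\lambda_1x_1-\varepsilon,h)}{\varepsilon}
\]
is annihilated by $\nu$. It takes values in $[0,1]$ and, as $\varepsilon\to0$, tends pointwise to the indicator of $\{\lambda_1x_1\leq h\}$. By dominated convergence,
\[
\nu\{y_2\geq-\kappa_2,\ \dots,\ y_n\geq-\kappa_n\}=0 .
\]
So the image of $\nu$ under $(y_2,\dots,y_n)$ is a finite signed measure on $\mathbb R^{n-1}$ that has total mass $0$ and vanishes on all closed upper orthants. These orthants are closed under intersection and generate the Borel sets, so the image is zero. Integrating $(y_2+\dots+y_n)^k$ against it gives
\[
\nu\Bigl(\bigl((1-n)\lambda_1x_1+\lambda_2x_2+\dots+\lambda_nx_n\bigr)^k\Bigr)=0\qquad(k\geq0).
\]
The left side is a polynomial in $\lambda_1,\dots,\lambda_n$ that vanishes on $[0,\infty)^n$, so all its coefficients vanish. For $k=k_1+\dots+k_n$, the coefficient of $\lambda_1^{k_1}\cdots\lambda_n^{k_n}$ is $\binom{k}{k_1,\dots,k_n}(1-n)^{k_1}\,\nu(x_1^{k_1}\cdots x_n^{k_n})$. Since $n\neq1$, the claim follows.
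\end{proof}

\subsection{Null Vectors Vanish on Classes}
Call a finite set $B\subseteq A$ \emph{rich} if $|B|\geq2$, or if $|B|=1$ and $X=\np$. On the states that enable a rich set, tests determine everything that could be measured by making copies and applying one observable to each copy.

\begin{lemma}[Key Lemma]\label{le:key}
Let $\mu$ be null, let $B$ be rich, and let $x_1,\dots,x_m$ be observables, with $m\geq0$ and repetitions allowed. Then $\mu(\ind_{S_B}\cdot x_1\cdots x_m)=0$.
\end{lemma}
\begin{proof}
Write $x_j=\dia{a_j}f_j$. Since $x_j$ vanishes where $a_j$ is not enabled, adding $a_j$ to $B$ does not change the function $\ind_{S_B}\cdot x_1\cdots x_m$. We may thus assume that $B$ contains every $a_j$. Take parameters $t_1,\dots,t_m\in[0,\frac1{m+1}]$ and, for $a\in B$, put
\[
g_a=\sum_{j\,:\,a_j=a}t_jf_j\in\CC,\qquad m_a=|\{j\mid a_j=a\}|.
\]
If $|B|\geq2$, let $b_1,\dots,b_n$ list $B$ without repetitions. If $B=\{a\}$, so that $X=\np$, let $n=2$ and $b_1=b_2=a$.

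Whenever $\lambda_i,\kappa_i\geq0$ and $\lambda_i+\kappa_i\leq1$, the function $\lambda_ig_{b_i}+\kappa_i$ is in $\CC$, and on $S_B$ we have
\[
\dia{b_i}(\lambda_ig_{b_i}+\kappa_i)=\lambda_i\dia{b_i}g_{b_i}+\kappa_i .
\]
By Lemma~\ref{le:ie}, the restriction of $\mu$ to $S_B$ and the functions $\dia{b_i}g_{b_i}$ satisfy the hypothesis of Lemma~\ref{le:mom}. Consequently
\[
\mu\Bigl(\ind_{S_B}\cdot\prod_{a\in B}\Bigl(\sum_{j\,:\,a_j=a}t_jx_j\Bigr)^{m_a}\Bigr)=0 .
\]
This polynomial in $t_1,\dots,t_m$ vanishes on a cube, hence identically. Its coefficient of $t_1\cdots t_m$ is $\bigl(\prod_am_a!\bigr)\,\mu(\ind_{S_B}\cdot x_1\cdots x_m)$.
\end{proof}

\begin{lemma}\label{le:class}
Let $\mu$ be null, and let $C$ be the $\approx$-class of a state $r$ such that $I(r)$ contains a rich set. Then $\mu(C)=0$.
\end{lemma}
\begin{proof}
Let $B\subseteq I(r)$ be rich. By Lemma~\ref{le:step}, $C\subseteq S_B$ and every observable is constant on $C$. Enumerate as $z_1,z_2,\dots$ the at most countably many states outside $C$ at which $\mu$ is nonzero. Again by Lemma~\ref{le:step}, there are observables $x_j$ with $x_j(z_j)\neq x_j(r)$. Put
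\[
E_m=\{s\in S_B\mid x_j(s)=x_j(r)\text{ for all }j\leq m\}.
\]
Consider the image of $\mu|_{S_B}$ under $(x_1,\dots,x_m)$, a finite signed measure on $[0,1]^m$. By the Key Lemma it annihilates all polynomials, so it is zero by the Weierstrass approximation theorem. As $E_m$ is the preimage of a point, $\mu(E_m)=0$. The sets $E_m$ decrease, and their intersection contains $C$ and no $z_j$. Hence $\mu(C)=\mu(\bigcap_mE_m)=0$.
\end{proof}

\section{Full Abstraction}
We now apply Lemma~\ref{le:class}, first to arbitrary tests and then to reactive ones.

\subsection{Testing Equivalence is a Bisimulation}
\begin{theorem}[Full Abstraction]\label{th:np}
For states $s,t$ of any reactive system, the following are equivalent: $s\approx_\np^\may t$; $s\approx_\np^\must t$; $s$ and $t$ are bisimilar.
\end{theorem}
\begin{proof}
Fix a mode and let $X=\np$. By Proposition~\ref{pr:sound}, it suffices to show that $\approx$ is a bisimulation on states. Let $s\approx t$. By Lemma~\ref{le:step}, $I(s)=I(t)$ and $\mu=\Delta_{s,a}-\Delta_{t,a}$ is null for every $a\in I(s)$. Singletons are rich, so Lemma~\ref{le:class} gives $\mu(C)=0$ for every class $C$ other than that of the deadlocked states. Since $\mu(S)=0$ and $\mu$ is absolutely summable, it vanishes on that class too.
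\end{proof}

This proves conjecture (ii), and also conjecture (i) for the class $\np$.

\subsection{Every Inequivalence has a Small Witness}
On finite systems the argument can be made effective, without the exponentially many tests of Lemma~\ref{le:ie}. We represent tests as acyclic transition systems, so that subtests can be shared.

\begin{theorem}\label{th:small}
Given a mode and two states of a finite system that are not bisimilar, one can compute in polynomial time a test whose outcomes at the two states differ.
\end{theorem}
\begin{proof}
Let $n=|S|$ and $N=n^2|A|$, and let $d$ be the product of the denominators of the transition probabilities. Let $\eta=1$ in the may mode and $\eta=-1$ in the must mode. Define partitions of $S$ as follows: $P_0=\{S\}$, and $s,t$ lie in the same block of $P_{k+1}$ iff $I(s)=I(t)$ and, for each $a\in I(s)$, the distributions $\Delta_{s,a}$ and $\Delta_{t,a}$ agree on the blocks of $P_k$. Each partition refines the previous one, and $P_n$ is bisimilarity.

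We construct sets $\mathcal T_k$ of at most $2n+1$ tests and integers $D_k$ such that the outcomes of the tests in $\mathcal T_k$ take values in $\frac1{D_k}\mathbb Z$ and span the space of functions constant on the blocks of $P_k$. Some test in $\mathcal T_n$ then separates the given states. Start with $\mathcal T_0=\{\omega\}$ and $D_0=1$, and suppose that $\mathcal T_k=\{T_1,\dots,T_m\}$ has been built.

\emph{A single separating mixture.} For each triple $(s,t,a)$ such that $\Delta_{s,a}$ and $\Delta_{t,a}$ exist and disagree on a block of $P_k$, the linear form $\theta\mapsto\sum_j\theta_j(\Delta_{s,a}-\Delta_{t,a})(V_{T_j})$ is nonzero. There are at most $N$ such forms. Choose $\theta_1,\dots,\theta_m\in\{1,\dots,N+1\}$, in this order, so that none of them vanishes. This is possible because a form whose last nonzero coefficient has index $j$ forbids at most one value of $\theta_j$. Put
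\[
W=\sum_j\theta_j,\qquad f=\frac1W\sum_j\theta_jV_{T_j},\qquad x_a=\dia af,\qquad E=dWD_k .
\]
Each $x_a$ takes values in $\frac1E\mathbb Z$. Two states share a block of $P_{k+1}$ iff they enable the same actions and agree on all the $x_a$.

\emph{Two tests per block.} For a state $r$ that is not deadlocked and for $\varepsilon\in\{0,\frac1E\}$, let $U_{r,\varepsilon}$ be the test with the following summands:
\begin{itemize}
\item for each $a\in I(r)$, two summands $a.\Theta$ and $a.\Theta'$, where $\Theta,\Theta'$ are mixtures of the $T_j$, $\omega$ and $\fail$ with $V_\Theta=\frac14(f+1-x_a(r))$ and $V_{\Theta'}=\frac14(1+\eta\varepsilon)$;
\item for each $a\notin I(r)$, the summand $a.\omega$ in the may mode, or $a.\fail$ in the must mode.
\end{itemize}
If $s$ is deadlocked or $I(s)\not\subseteq I(r)$, the outcome at $s$ is $0$ or $1$ and does not depend on $\varepsilon$. Otherwise
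\[
V_{U_{r,\varepsilon}}(s)=\tfrac14\bigl(1+\eta\max(\varepsilon,h_r(s))\bigr),
\qquad\text{where } h_r(s)=\max_{a\in I(s)}\eta\,(x_a(s)-x_a(r)).
\]
Write $s\sqsubseteq r$ if $\emptyset\neq I(s)\subseteq I(r)$ and $h_r(s)\leq0$. Since $h_r(s)\in\frac1E\mathbb Z$, we obtain
\[
4E\eta\,\bigl(V_{U_{r,1/E}}-V_{U_{r,0}}\bigr)=\ind_{\{s\,\mid\, s\sqsubseteq r\}} .
\]
The relation $\sqsubseteq$ is a preorder on the states that are not deadlocked, and its equivalence classes are their blocks in $P_{k+1}$. In a finite poset, the indicators of the principal down-sets form a unitriangular system, and hence span all functions. We can therefore let $\mathcal T_{k+1}$ consist of $\omega$ and the tests $U_{r,0},U_{r,1/E}$, for one state $r$ from each such block, and put $D_{k+1}=4E$.

Each round adds $O(n)$ test states, each with at most $2|A|$ transitions. Moreover $D_n\leq(4d(2n+1)(N+1))^n$, so all the numbers involved have polynomially many bits.
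\end{proof}

\subsection{The Reactive Case}
A reactive test has no choice to make at a state that enables exactly one action. Such states are therefore observed only through their average behaviour, and this turns out to be the only limitation. For $a\in A$, let $S^a=\{s\mid I(s)=\{a\}\}$. If $\Delta(S^a)>0$, let
\[
\Delta/a=\frac1{\Delta(S^a)}\sum_{s\in S^a}\Delta(s)\,\Delta_{s,a}.
\]

\begin{definition}\label{de:pool}
Let $R$ be an equivalence relation on distributions over $S$. For states, write $s\mathrel{\hat R}t$ if $I(s)=I(t)$ and $\Delta_{s,a}\mathrel R\Delta_{t,a}$ for all $a\in I(s)$. We call $R$ a \emph{pooling bisimulation} if $\Delta\mathrel R\Delta'$ implies that:
\begin{enumerate}
\item $\Delta(C)=\Delta'(C)$ for every class $C$ of $\hat R$ whose states enable either no action or at least two;
\item for every $a$, $\Delta(S^a)=\Delta'(S^a)$ and, if this number is positive, $(\Delta/a)\mathrel R(\Delta'/a)$.
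\end{enumerate}
Two distributions, or states, are \emph{pooling bisimilar} if some pooling bisimulation relates them.
\end{definition}

The first clause is in the style of Larsen and Skou, and the second in the style of distribution-based bisimulation~\cite{FZ14,HKK14}.

\begin{theorem}\label{th:rp}
In every reactive system, both $\approx_\rp^\may$ and $\approx_\rp^\must$ coincide with pooling bisimilarity.
\end{theorem}
\begin{proof}
Fix a mode and let $X=\rp$.

Let $R$ be a pooling bisimulation. We show by induction on $T\in\rp$ that $\Delta\mathrel R\Delta'$ implies $\Delta(V_T)=\Delta'(V_T)$. This is clear for $\omega$, so let $T=\sum_ia_i.\Theta_i$. By the induction hypothesis, $V_T$ is constant on the classes of $\hat R$. The classes in clause 1 thus contribute equally to $\Delta(V_T)$ and $\Delta'(V_T)$. The contribution of $S^a$ to $\Delta(V_T)$ is $0$ if $\Delta(S^a)=0$ or if $a$ is none of the $a_i$. Otherwise it is $\Delta(S^a)\cdot(\Delta/a)(V_{\Theta_i})$, for the unique $i$ with $a_i=a$. By clause 2 and the induction hypothesis, the contribution to $\Delta'(V_T)$ is the same.

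Conversely, we show that $R={\approx}$ is a pooling bisimulation. By Lemma~\ref{le:step}, $\hat R$ is $\approx$ on states. Let $\Delta\approx\Delta'$ and $\mu=\Delta-\Delta'$, and let $S^+$ be the set of states enabling at least two actions. By Lemma~\ref{le:class}, $\mu$ vanishes on each class contained in $S^+$. Observables are constant on classes, so $S^+$ contributes nothing to $\mu(\dia af)$ for $f\in\CC$. Outside $S^+$, the function $\dia af$ is supported in $S^a$. Since $\dia af$ is the outcome of a reactive test,
\[
0=\mu(\dia af)=\sum_{s\in S^a}\mu(s)\,\Delta_{s,a}(f).
\]
Taking $f=1$ gives $\Delta(S^a)=\Delta'(S^a)$. If this number is positive, taking $f=V_T$ for all $T\in\rp$ gives $\Delta/a\approx\Delta'/a$. Finally, $\mu$ vanishes on $S$, on $S^+$ and on every $S^a$, hence on the class of deadlocked states.
\end{proof}

This proves conjecture (i) for the class $\rp$. It also shows that reactive tests characterize bisimilarity in every system in which no state enables exactly one action, since clause 1 then makes $\approx$ a bisimulation on states.

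\begin{theorem}\label{th:rpalg}
On finite systems, pooling bisimilarity of states is decidable in polynomial time.
\end{theorem}
\begin{proof}
We combine partition refinement with the linear closure used for probabilistic automata~\cite{Tze92}. For a subspace $F\subseteq\mathbb R^S$, let $R_F$ relate the distributions that agree on all $f\in F$. Let $F_0$ be the space of constants. Let $F_{k+1}$ be spanned by $F_k$, the functions $\ind_{S^a}\cdot\dia af$ with $a\in A$ and $f\in F_k$, and the indicators of those classes of $\hat R_{F_k}$ whose states enable no action or at least two.

For dimension reasons the sequence becomes constant, equal to some $F$, within $|S|$ steps. Since $1\in F$, the closure properties of $F$ give both clauses of Definition~\ref{de:pool} for $R_F$. Conversely, every pooling bisimulation $R$ is contained in every $R_{F_k}$. Indeed, if $R\subseteq R_{F_k}$, then the classes of $\hat R_{F_k}$ are unions of classes of $\hat R$, and the two clauses give $R\subseteq R_{F_{k+1}}$. So $R_F$ is pooling bisimilarity.

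To compute $F$, maintain a basis, adding a generator only when it is independent of the previous ones. Each basis vector arises from a $0/1$ vector by at most $|S|$ applications of the maps $f\mapsto\ind_{S^a}\cdot\dia af$, so it has polynomially many bits.
\end{proof}

\subsection{Back to the First Example}
Consider the least equivalence relation on distributions that relates $p_0$ to $q_0$, and $\frac12e_{1/4}+\frac12e_{3/4}$ to $e_{1/2}$. Pooling the first pair along $c$ gives the second, and pooling the second along $a$ gives $\Phi_{1/2}$ on both sides. The relation is thus a pooling bisimulation. By Theorem~\ref{th:rp}, no reactive test separates $p_0$ from $q_0$.

\section{The Nondeterministic Case}\label{sec:nd}
In Lemma~\ref{le:mom}, probabilistic choice was used to move the point at which one alternative overtakes another. Without it, these points are dictated by the process, and they need not be the same in the two modes. All tests in this section are in $\nd$.

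\subsection{May and Must are Incomparable}
Say that two affine functions \emph{cross} on an interval if their difference takes both a positive and a negative value there.

\begin{lemma}\label{le:cross}
Fix a mode, and let $p,q$ be built from $(\Phi,\Psi,[\alpha,\beta])$. Let $\mathcal L$ consist of the constant functions $\lambda\mapsto\Phi(V_T)$ and the affine functions $\lambda\mapsto\Psi_\lambda(V_T)$, for $T\in\nd$. Then $p$ and $q$ are equivalent in that mode iff no two members of $\mathcal L$ cross on $[\alpha,\beta]$.
\end{lemma}
\begin{proof}
Both states enable only $c$. They are thus equivalent iff, for every $T\in\nd$, the function $\varphi_T(\lambda)=V_T(k_\lambda)$ satisfies
\begin{equation}\label{eq:mid}
\tfrac12\varphi_T(\alpha)+\tfrac12\varphi_T(\beta)=\varphi_T\bigl(\tfrac{\alpha+\beta}2\bigr).
\end{equation}
The set $\mathcal L$ contains $0$ and $1$, and the functions $\varphi_T$ are exactly the maxima (may) or minima (must) of its nonempty finite subsets. If no two members cross, then $\mathcal L$ is totally ordered pointwise on $[\alpha,\beta]$. Each $\varphi_T$ is then affine there, and \eqref{eq:mid} holds. If two members cross, their maximum is convex and their minimum is concave, and neither is affine on $[\alpha,\beta]$. Such a function violates \eqref{eq:mid}.
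\end{proof}

\begin{lemma}\label{le:table}
For $T\in\nd$, the outcomes of $\Phi_\lambda$, $\Psi^1_\lambda$ and $\Psi^2_\lambda$, seen as functions of $\lambda$, belong to the following sets:
\[
\begin{array}{c|ccc}
 &\Phi_\lambda&\Psi^1_\lambda&\Psi^2_\lambda\\ \hline
\may&\{0,\lambda,1\}&\{0,1-\lambda,1\}&\{0,\frac\lambda2,\lambda,1\}\\[2pt]
\must&\{0,\lambda,1\}&\{0,\lambda,1-\lambda,1\}&\{0,\frac\lambda2,1\}
\end{array}
\]
The function $\lambda$ is attained wherever it is listed.
\end{lemma}
\begin{proof}
The five states involved have only Dirac transitions, so their outcomes are $0$ or $1$. Moreover, $V_T(\nil)=1$ only for $T=\omega$. This gives the first column, and the must entry of the second. From now on, let $T\neq\omega$.

In the may mode, $V_T(\one)=1$ means that $T$ has the summand $u.\omega$, and then $V_T(\two)=1$. This gives the may entry of the second column.

For the third column, call a summand of $T$ \emph{relevant} if its action is $u$ or $v$. If $V_T(\two)=1$, then there are relevant summands, and one of them (may) or all of them (must) lead to $\omega$. Hence $V_T(\lft)=V_T(\rgt)=1$, and the outcome of $\Psi^2_\lambda$ is $1$. If $V_T(\two)=0$, the outcome is $0$, $\frac\lambda2$ or $\lambda$. In the must mode the last case cannot occur. Indeed, $V_T(\lft)=1$ implies that there is a relevant summand and that all $v$-summands lead to $\omega$, while $V_T(\rgt)=1$ implies that all $u$-summands lead to $\omega$. Together these give $V_T(\two)=1$.

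The function $\lambda$ is attained, column by column, by $u.\omega$, by $u.\omega+v.\fail$, and by $u.u.\omega+v.u.\omega$.
\end{proof}

\begin{proposition}\label{pr:gadget}
Let $\Phi$ be a distribution whose outcomes under $\nd$-tests, in both modes, lie in $\{0,1\}\cup[\frac18,\frac38]$.
\begin{enumerate}
\item The pair built from $(\Phi,\Psi^1,[\frac14,\frac12])$ is may equivalent. It fails to be must equivalent iff some must outcome of $\Phi$ lies in $(\frac14,\frac38]$.
\item The pair built from $(\Phi,\Psi^2,[0,\frac14])$ is must equivalent. It fails to be may equivalent iff some may outcome of $\Phi$ lies in $[\frac18,\frac14)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemmas~\ref{le:cross} and~\ref{le:table}. A constant crosses an affine function iff it lies strictly between the values of that function at the endpoints.

On $[\frac14,\frac12]$ we have $\lambda\leq1-\lambda$, and no outcome of $\Phi$ lies in $(\frac12,\frac34)$. So the only possible crossing is between $\lambda$ and an outcome of $\Phi$ in $(\frac14,\frac12)$. For $\Psi^1$, the function $\lambda$ occurs in the must mode and not in the may mode.

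On $[0,\frac14]$ we have $\frac\lambda2\leq\lambda$, and no outcome of $\Phi$ lies in $(0,\frac18)$. So the only possible crossing is between $\lambda$ and an outcome of $\Phi$ in $(0,\frac14)$. For $\Psi^2$, the function $\lambda$ occurs in the may mode and not in the must mode.
\end{proof}

\begin{theorem}\label{th:inc}
Neither of $\approx_\nd^\may$ and $\approx_\nd^\must$ is contained in the other, even on the states of finite acyclic systems.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{pr:gadget} to $\Phi_{3/8}$ and $\Phi_{1/8}$, whose outcomes are given by Lemma~\ref{le:table}. The states $p_1,q_1$ of Section~\ref{sec:ex} are may equivalent but not must equivalent. The states $p_2,q_2$ are must equivalent but not may equivalent.
\end{proof}

Conjecture (i) therefore fails for the class $\nd$.

\subsection{Embedding Probabilistic Automata}
A \emph{probabilistic automaton} consists of a finite set $Q$ of states, a finite alphabet $\Sigma$, a rational stochastic matrix $M_\sigma$ for each $\sigma\in\Sigma$, a rational initial distribution $\iota$, and a set $F\subseteq Q$. It accepts $w=\sigma_1\cdots\sigma_k$ with probability $\mathrm{acc}(w)=\iota(M_{\sigma_1}\cdots M_{\sigma_k}\ind_F)$. It is undecidable whether a given automaton has a word $w$ with $\mathrm{acc}(w)>\frac12$~\cite{Paz71,GO10}. By complementing $F$, the same holds for $\mathrm{acc}(w)<\frac12$.

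We turn an automaton into a reactive system by giving each $r\in Q$ the transitions
\[
r\tr{\sigma}M_\sigma(r,\cdot)\quad(\sigma\in\Sigma),\qquad r\tr{\#}\Phi_{\rho(r)},
\qquad\text{where }\rho=\tfrac18+\tfrac14\ind_F
\]
and $\#\notin\Sigma$. For $w=\sigma_1\cdots\sigma_k$, let $f_w=M_{\sigma_1}\cdots M_{\sigma_k}\rho$. This is the outcome on $Q$ of the test $\sigma_1.\cdots.\sigma_k.\#.u.\omega$ in either mode, and
\begin{equation}\label{eq:word}
\iota(f_w)=\tfrac18+\tfrac14\,\mathrm{acc}(w).
\end{equation}
A general test can do more than spell a word, since the scheduler sees the current state. This freedom, however, only raises may outcomes and only lowers must outcomes.

\begin{lemma}\label{le:pa}
For every $T\in\nd$ and each mode, the restriction of $V_T$ to $Q$ is of one of three kinds:
\begin{enumerate}
\item it is identically $0$;
\item it is identically $1$;
\item its values lie in $[\frac18,\frac38]$, and there is a word $w$ such that $V_T\geq f_w$ on $Q$ (may), or $V_T\leq f_w$ on $Q$ (must).
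\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $T$, the case of $\omega$ being clear. All states in $Q$ enable exactly the actions in $\Sigma\cup\{\#\}$, so summands with other actions can be dropped. If none remains, the outcome is $0$. By Lemma~\ref{le:table}, a summand $\#.T'$ contributes $0$, $1$ or $\rho$, and $\rho$ is $f_w$ for the empty word. A summand $\sigma.T'$ contributes $M_\sigma V_{T'}$. This has the same kind as $V_{T'}$, because $M_\sigma$ is stochastic and $M_\sigma f_w=f_{\sigma w}$.

A maximum of such functions is $1$ if one of them is $1$, and is $0$ if all of them are $0$. Otherwise it is the maximum of those of the third kind, and it inherits their lower bounds. The case of a minimum is dual.
\end{proof}

\begin{theorem}\label{th:und}
On the states of finite systems, $\approx_\nd^\may$, $\approx_\nd^\must$ and $\nd$-testing equivalence are all undecidable.
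\end{theorem}
\begin{proof}
By Lemma~\ref{le:pa}, Proposition~\ref{pr:gadget} applies with $\Phi=\iota$. By the same lemma and \eqref{eq:word}, some must outcome of $\iota$ lies in $(\frac14,\frac38]$ iff $\mathrm{acc}(w)>\frac12$ for some $w$. So the pair built from $(\iota,\Psi^1,[\frac14,\frac12])$ is must equivalent iff there is no such word. This pair is always may equivalent, so the reduction also covers $\nd$-testing equivalence.

Likewise, some may outcome of $\iota$ lies in $[\frac18,\frac14)$ iff $\mathrm{acc}(w)<\frac12$ for some $w$. So the pair built from $(\iota,\Psi^2,[0,\frac14])$ is may equivalent iff there is no such word.
\end{proof}

\section{A Comparison with Other Testing Scenarios}
When the processes themselves have internal nondeterminism, probabilistic testing preorders are characterized by simulations that relate states to distributions. For finite processes with silent moves, Deng, van Glabbeek, Hennessy and Morgan~\cite{DGHM08} characterize may testing by simulation and must testing by failure simulation; see also~\cite{JY02,LSV07}. Those results already show that probabilistic observers see branching structure. Theorem~\ref{th:np} shows that on reactive processes they see all of it, in either mode alone and without silent moves.

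Our proofs rely on the standard assumption that a scheduler may use the current state of the process. This is what places a maximum or minimum \emph{inside} an expectation, and so supplies the nonlinearity that copying supplies in~\cite{LS91,BMOW05}. They do not apply to scenarios designed to keep random choices unobservable, such as that of Georgievska and Andova~\cite{GA10}.

\section{Conclusions}
Ordinary observers with nondeterministic and probabilistic choice distinguish exactly the reactive processes that are not bisimilar, and may and must testing agree for them. The two modes still agree for reactive observers, whose only weakness concerns states with a single enabled action. For observers without probabilistic choice the agreement is lost, and so is decidability.

Our results concern equivalences. It would be interesting to know how the corresponding preorders compare for the three classes of tests, and how large a difference in outcomes a test without copying can guarantee for two states at a given bisimilarity distance.

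\end{document}
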